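\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of compactness for the linearized Boltzmann collision operator of a mixture of monatomic and polyatomic species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernhoff proved that the linearized Boltzmann collision operator of a mixture of monatomic and polyatomic gases, with a continuous internal energy variable, is the collision frequency minus a compact operator. We give a short, self-contained proof. It rests on two elementary integrals over spheres. The first shows that collisions with small relative speed or large energy contribute little in operator norm. The second shows that the remaining collisions give a Hilbert--Schmidt operator. One argument covers equal and unequal masses, monatomic and polyatomic species, and both gain terms. It also allows more singular cross sections and any positive number of internal degrees of freedom. The bounds on the collision frequency, and hence the Fredholm property, are recovered as well.
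\end{abstract}

\section{Introduction}

Much of the theory of the Boltzmann equation near equilibrium starts from the splitting $\mathcal L=\nu-K$ of the linearized collision operator, where $\nu$ is the collision frequency and $K$ is compact. For one monatomic species with angular cutoff this is due to Grad \cite{Grad}; see also \cite{Drange,Glassey,LS}. Monatomic mixtures were treated in \cite{BGPS,Be1}, and a single polyatomic species in \cite{Be1,Be2,BBS,BST1,BST2}. Bernhoff \cite{Be} obtained the result for mixtures of monatomic and polyatomic species with a continuous internal energy, and that is the theorem considered here. The survey \cite{BBCG} compares these works.

The proof in \cite{Be} computes three integral kernels. One gain kernel is an integral over planes. The other is an integral over spheres if the masses differ, and over planes if they agree. The kernels are then estimated in a number of regions, with exponents that depend on the region and on which species are polyatomic. Brull, Shahine and Thieullen \cite{BST1,BST2} have a more direct argument for polyatomic gases, which shows that $K$ is itself Hilbert--Schmidt. It needs an additional integrability condition on the cross section. It also changes variables in the internal energy, and so does not apply to collisions between monatomic particles.

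We compute no gain kernel and stay in the center-of-mass parametrization throughout. The proof has two steps.
\begin{enumerate}
\item[I.] The mean of a Gaussian over a sphere of radius $t$ in $\R^3$ is $O(t^{-2})$, wherever the center lies. This decay beats the growth of the collision kernel. By the Cauchy--Schwarz inequality, we may then discard the collisions with small relative speed or large energy.
\item[II.] Either outgoing velocity is the incoming velocity plus two vectors that range independently over two spheres. The convolution of two spherical measures has density $O(1/|x|)$, which is locally square integrable in $\R^3$. So the remaining collisions give a Hilbert--Schmidt operator.
\end{enumerate}
The masses affect only the radii of the spheres, which is why no cases arise.

The ingredients are classical. Approximation by Hilbert--Schmidt operators is the scheme of \cite{Grad,Drange,Glassey}, and is also followed in \cite{Be}. Step I is a Schur test. The closest precedent for truncating the collision kernel, and controlling the error through the collision symmetries, is the work of Levermore and Sun \cite{LS} on one monatomic species. A Hilbert--Schmidt bound obtained from the center-of-mass parametrization appears in \cite{BST1,BST2}. Both sphere integrals follow from Archimedes' theorem on spherical zones, and the second is the familiar law of a two-step random flight. What is offered here is their combination into a proof of the full theorem.

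Section \ref{S2} fixes the model and Section \ref{S3} states the results. Compactness is proved in Section \ref{S4}, and the bounds on the collision frequency in Section \ref{S5}.

\section{Model}\label{S2}

There are $s$ species, with masses $m_1,\dots,m_s>0$. The first $s_0$ are monatomic and the others polyatomic. The state of a particle is $Z=(\xi,I)$, with velocity $\xi\in\R^3$ and internal energy $I$, and $dZ=d\xi\,dI$.
\begin{itemize}
\item If species $\alpha$ is polyatomic, with $\delta^{(\alpha)}>0$ internal degrees of freedom, then $dI$ is Lebesgue measure on $(0,\infty)$. We put $d_\alpha=\delta^{(\alpha)}/2$ and $\varphi_\alpha(I)=I^{d_\alpha-1}$.
\item If it is monatomic, then $dI$ is the unit mass at $I=0$. We put $d_\alpha=0$ and $\varphi_\alpha=1$.
\end{itemize}
The underlying real Hilbert space is
\[
\mathfrak h=\big(L^2(d\xi)\big)^{s_0}\times\big(L^2(d\xi\,dI)\big)^{s-s_0}.
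\]
We also write
\[
H_\alpha(Z)=\tfrac12m_\alpha|\xi|^2+I,\qquad d\lambda_\alpha=\varphi_\alpha(I)\,dZ .
\]
The measure $\lambda_\alpha$ is finite on bounded sets.

\subsection{Collision operator}

In a collision, particles of species $\alpha$ and $\beta$ pass from the states $Z,Z_*$ to the states $Z',Z_*'$. We abbreviate $H=H_\alpha(Z)$, $H_*=H_\beta(Z_*)$, $H'=H_\alpha(Z')$, $H_*'=H_\beta(Z_*')$, and likewise for $\varphi$. Put
\[
a=\frac{m_\beta}{m_\alpha+m_\beta},\quad \mu=am_\alpha,\quad g=\xi-\xi_*,\quad G=\xi-ag,\quad E=\frac\mu2|g|^2+I+I_* .
\]
Conservation of momentum and energy means that $G$ and $E$ are unchanged. The outcomes are therefore parametrized by $\omega\in\Sph$ and by $I',I_*'$ with $I'+I_*'<E$:
\begin{equation}\label{out}
\xi'=G+ag',\qquad \xi_*'=G+(a-1)g',\qquad g'=\sqrt{\tfrac2\mu(E-I'-I_*')}\;\omega .
\end{equation}
All integrals over $I',I_*'$ are restricted to this range. Note that
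\begin{equation}\label{energy}
H+H_*=H'+H_*'=\tfrac12(m_\alpha+m_\beta)|G|^2+E .
\end{equation}

Let $n=g/|g|$ and $\cos\theta=n\cdot\omega$. The scattering cross sections are measurable functions $\sigma_{\alpha\beta}=\sigma_{\alpha\beta}(|g|,\cos\theta,I,I_*,I',I_*')\ge0$. They satisfy the microreversibility and symmetry conditions
\begin{align}
\varphi\varphi_*|g|^2\sigma_{\alpha\beta}&=\varphi'\varphi_*'|g'|^2\sigma_{\alpha\beta}(|g'|,\cos\theta,I',I_*',I,I_*),\label{mr}\\
\sigma_{\alpha\beta}&=\sigma_{\beta\alpha}(|g|,\cos\theta,I_*,I,I_*',I').\label{sr}
\end{align}
For fixed $Z,Z_*$, the outcomes are weighted by the measure
\[
dP=\sigma_{\alpha\beta}\,|g|\,d\omega\,dI'\,dI_*' ,
\]
and the collision operator is
\[
Q_\alpha(f,f)=\sum_{\beta=1}^s\iint\Big(\frac{\varphi\varphi_*}{\varphi'\varphi_*'}f_\alpha(Z')f_\beta(Z_*')-f_\alpha(Z)f_\beta(Z_*)\Big)\,dP\,dZ_* .
\]
This is the operator of \cite{Be} with the Dirac masses integrated out. In the notation of that paper, $W_{\alpha\beta}\,d\xi'd\xi_*'dI'dI_*'=\varphi\varphi_*\,dP$.

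\subsection{Collision symmetries and Maxwellian distributions}

Let $dA_{\alpha\beta}=dP\,d\lambda_\beta(Z_*)\,d\lambda_\alpha(Z)$, regarded as a measure on quadruples $(Z,Z_*,Z',Z_*')$.

\begin{lemma}\label{Lsym}
The reversal $(Z,Z_*)\leftrightarrow(Z',Z_*')$ preserves $dA_{\alpha\beta}$. The exchange $(Z,Z')\leftrightarrow(Z_*,Z_*')$ carries $dA_{\alpha\beta}$ to $dA_{\beta\alpha}$.
\end{lemma}

\begin{proof}
For fixed $I,I_*$ we have $d\xi\,d\xi_*=dG\,dg=\mu^{-1}|g|\,dG\,dE\,dn$. Hence
\[
dA_{\alpha\beta}=\mu^{-1}\varphi\varphi_*|g|^2\sigma_{\alpha\beta}\;dG\,dE\,dn\,d\omega\,dI\,dI_*\,dI'\,dI_*'
\]
on $\{E>\max(I+I_*,I'+I_*')\}$. Both maps fix $G$ and $E$. The reversal swaps $(n,I,I_*)$ with $(\omega,I',I_*')$. The exchange swaps $(I,I')$ with $(I_*,I_*')$ and changes the signs of $n$ and $\omega$. Now apply \eqref{mr} and \eqref{sr}.
\end{proof}

We consider the Maxwellian $M_\alpha=c_\alpha\varphi_\alpha e^{-H_\alpha}$, with constants $c_\alpha>0$. By \eqref{energy} it satisfies $Q(M,M)=0$.

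\subsection{Linearized collision operator}

Substituting $f=M+M^{1/2}h$ and using \eqref{energy} gives the linearized operator $\mathcal L=\nu-K$, where $\nu=\operatorname{diag}(\nu_1,\dots,\nu_s)$ and
\begin{align}
\nu_\alpha&=\sum_{\beta=1}^s\iint M_\beta(Z_*)\,dP\,dZ_*,\label{nu}\\
K_\alpha h&=M_\alpha^{1/2}\sum_{\beta=1}^s\iint M_\beta(Z_*)\bigg(\frac{h_\alpha}{M_\alpha^{1/2}}(Z')+\frac{h_\beta}{M_\beta^{1/2}}(Z_*')-\frac{h_\beta}{M_\beta^{1/2}}(Z_*)\bigg)dP\,dZ_*.\label{K}
\end{align}

\section{Main Results}\label{S3}

Put
\[
\Psi=|g||g'|,\qquad \Upsilon=\frac{\varphi'\varphi_*'}{E^{d_\alpha+d_\beta}},
\]
and consider the following bound, for all pairs $\alpha,\beta$:
\begin{equation}\label{hyp}
0\le\sigma_{\alpha\beta}\le C\,\frac{\Psi+\Psi^{\gamma/2}}{|g|^2}\,\Upsilon .
\end{equation}

\begin{theorem}\label{T1}
If \eqref{hyp} holds for some $\gamma$ with $-2<\gamma\le2$, then $K=(K_1,\dots,K_s)$ is a compact self-adjoint operator on $\mathfrak h$.
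\end{theorem}

\begin{remark}
Theorem 1 of \cite{Be} is the case $0<\gamma<1$, $\delta^{(\alpha)}\ge2$. Indeed, our $\Upsilon$ is the $\Upsilon_{\alpha\beta}$ of that paper, whose denominator has a factor $E^{\delta/2}$ for each polyatomic partner and a factor $1$ for each monatomic one. For two monatomic species, \eqref{hyp} reads $|g|\sigma_{\alpha\beta}\le C(|g|+|g|^{\gamma-1})$. So $\gamma>-2$ admits every locally integrable power singularity.
\end{remark}

\begin{corollary}\label{C1}
Under the hypothesis of Theorem \ref{T1}, the operator $\mathcal L$ is self-adjoint on the dense domain $\{h\in\mathfrak h:\nu h\in\mathfrak h\}$.
\end{corollary}

\begin{proof}
The functions $\nu_\alpha$ are finite, as checked in Section \ref{S5}. Multiplication by $\nu$ is therefore self-adjoint on this domain, and $K$ is bounded and self-adjoint.
\end{proof}

For models of hard sphere or hard potential type, assume that for some $0\le\eta<1$ and $C_\pm>0$,
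\begin{equation}\label{hard}
C_-\frac{|g'|}{|g|}\frac{\Upsilon}{(1+E)^{\eta/2}}\le\sigma_{\alpha\beta}\le C_+\frac{|g'|}{|g|}\frac{\Upsilon}{E^{\eta/2}} .
\end{equation}
This includes the cross sections of \cite[Theorem 2]{Be}, whether a monatomic particle is assigned the internal energy $0$, as here, or $1$, as there. The next result is that theorem; for a single species see \cite{Be2,DL}.

\begin{theorem}\label{T2}
Under \eqref{hard}, the operator $K$ is compact, and there are constants $\nu_\pm>0$ such that for every $\alpha$
\[
\nu_-\big(1+|\xi|+\sqrt I\big)^{1-\eta}\le\nu_\alpha\le\nu_+\big(1+|\xi|+\sqrt I\big)^{1-\eta}.
\]
\end{theorem}

\begin{corollary}
Under \eqref{hard}, $\mathcal L$ is a Fredholm operator with domain $\{h\in\mathfrak h:(1+|\xi|+\sqrt I)^{1-\eta}h\in\mathfrak h\}$.
\end{corollary}

\begin{proof}
The operator $\nu$ maps this domain bijectively onto $\mathfrak h$ and has a bounded inverse. Moreover $\mathcal L=(1-K\nu^{-1})\nu$, and $K\nu^{-1}$ is compact.
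\end{proof}

\section{Compactness}\label{S4}

We begin with the two sphere integrals. Both use the fact that, for a unit vector $n$, the image of $d\omega$ under $\omega\mapsto z=n\cdot\omega$ is $2\pi\,dz$ on $[-1,1]$.

\begin{lemma}\label{Lsph}
For $x\in\R^3$, real $r,t\neq0$ and Borel $F\ge0$,
\begin{align}
\int_{\Sph}e^{-|x+t\omega|^2}d\omega&\le4\pi\min(1,t^{-2}),\label{one}\\
\int_{\Sph}\int_{\Sph}F(x+rn+t\omega)\,d\omega\,dn&\le\frac{2\pi}{|rt|}\int_{\R^3}\frac{F(y)}{|y-x|}\,dy.\label{two}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{one}, choose $n$ with $x\in\R n$. The component of $x+t\omega$ orthogonal to $n$ has squared length $t^2(1-z^2)\ge t^2(1-|z|)$. So the integral is at most $4\pi\int_0^1e^{-t^2(1-z)}dz\le4\pi\min(1,t^{-2})$.

For \eqref{two}, we may assume $x=0$ and $r,t>0$. Neither side changes when $F$ is averaged over rotations, so let $F(y)=f(|y|)$. The length $\ell=|rn+t\omega|$ satisfies $\ell^2=r^2+t^2+2rtz$, so $dz=\ell\,d\ell/(rt)$. The left side thus equals $\frac{8\pi^2}{rt}\int_{|r-t|}^{r+t}f(\ell)\ell\,d\ell$. The right side is the same integral taken over $(0,\infty)$.
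\end{proof}

The internal energies are handled by scaling. For $p>-2$,
\begin{equation}\label{scale}
\int|g'|^p\,\Upsilon\,dI'dI_*'=C_p\,E^{p/2},\qquad 0<C_p<\infty .
\end{equation}
To see this, substitute $I'=Ex$, $I_*'=Ey$ and use \eqref{out}. This gives $(2E/\mu)^{p/2}$ times the convergent Dirichlet integral $\int_{x+y<1}(1-x-y)^{p/2}x^{d_\alpha-1}y^{d_\beta-1}dx\,dy$. For a monatomic partner, the corresponding variable and its factor are absent.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\kappa=1-\gamma/2\in[0,2)$. By \eqref{hyp},
\begin{equation}\label{dP}
dP\le C(1+|g|^{-\kappa})(1+|g'|^{-\kappa})\,|g'|\,\Upsilon\,d\omega\,dI'dI_*' .
\end{equation}
Write $Z_1=Z_*$, $Z_2=Z_*'$, $Z_3=Z'$ and
\[
w_1=e^{-(H'+H_*')/2},\qquad w_2=e^{-(H_*+H')/2},\qquad w_3=e^{-(H_*+H_*')/2}.
\]
Thus $w_j$ is formed from the two states other than $Z$ and $Z_j$. Let $\tau$ be the species of $Z_j$. For a Borel function $u\in L^2(\lambda_\tau)$ define
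\[
T_j^{\alpha\beta}u(Z)=\iint w_j\,u(Z_j)\,dP\,d\lambda_\beta(Z_*).
\]
The substitution $h_\alpha=\varphi_\alpha^{1/2}u_\alpha$ identifies $\mathfrak h$ isometrically with $\bigoplus_\alpha L^2(\lambda_\alpha)$. By \eqref{energy}, it turns \eqref{K} into
\begin{equation}\label{KT}
\varphi_\alpha^{-1/2}K_\alpha h=\sum_{\beta=1}^s\Big(c_\beta\,T_3^{\alpha\beta}u_\alpha+\sqrt{c_\alpha c_\beta}\,\big(T_2^{\alpha\beta}-T_1^{\alpha\beta}\big)u_\beta\Big).
\end{equation}
The exchange (for $j=1$), the reversal (for $j=3$) and their composition (for $j=2$) swap $Z$ with $Z_j$ and preserve $w_j$. So Lemma \ref{Lsym} gives, for Borel $\Phi\ge0$,
\begin{equation}\label{swap}
\int w_j\,\Phi(Z,Z_j)\,dA_{\alpha\beta}=\int w_j\,\Phi(Z_j,Z)\,dA^\dagger,
\end{equation}
where $dA^\dagger=dA_{\beta\alpha}$ for $j=1,2$ and $dA^\dagger=dA_{\alpha\beta}$ for $j=3$.

Fix $\alpha,\beta,j$ and write $T=T_j^{\alpha\beta}$. For $0<\varepsilon\le1$ and $N\ge0$ let
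\[
\Omega=\{(Z,Z_*):\ |g|\ge\varepsilon,\ H+H_*<N\}.
\]
Split $T=S+R$, where $S$ and $R$ have the factors $\one_\Omega$ and $\one_{\Omega^c}$, respectively, under the integral.

\medskip
\noindent\textbf{I. The operator $R$ is small.}
Since $H'+H_*'\ge H_*$, all three weights satisfy
\[
w_j\le e^{-H_*/4}\big(e^{-H'/4}+e^{-H_*'/4}\big).
\]
As $\omega$ varies, $\xi'$ and $\xi_*'$ describe spheres with radii proportional to $|g'|$. Hence \eqref{one} gives $\int w_j\,d\omega\le Ce^{-H_*/4}\min(1,|g'|^{-2})$. Since $0\le\kappa<2$,
\[
(1+|g'|^{-\kappa})\,|g'|\min(1,|g'|^{-2})\le2|g'|^{-1}.
\]
Thus \eqref{dP}, and \eqref{scale} with $p=-1$, yield the key estimate
\begin{equation}\label{key}
\int w_j\,dP\le Ce^{-H_*/4}(1+|g|^{-\kappa})\,E^{-1/2}.
\end{equation}

We integrate this over those $Z_*$ for which $(Z,Z_*)\notin\Omega$. Where $|g|<\varepsilon$, the right side is at most $Ce^{-I_*/4}|g|^{-1-\kappa}$, because $E\ge\mu|g|^2/2$. This part contributes at most $C\varepsilon^{2-\kappa}$.

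Where $|g|\ge\varepsilon$, we have $E\ge\mu\varepsilon^2/2$. Also $H\le C(E+H_*)$, because $|\xi|\le|g|+|\xi_*|$ and $I\le E$. Therefore
\begin{equation}\label{HE}
1+H+H_*\le C_\varepsilon E\,(1+H_*)\qquad\text{for }|g|\ge\varepsilon.
\end{equation}
If in addition $H+H_*\ge N$, the right side of \eqref{key} is at most $C_\varepsilon(1+N)^{-1/2}$ times the $\lambda_\beta$-integrable function $(1+H_*)^{1/2}e^{-H_*/4}$. Altogether, for all $Z$ and all $\alpha,\beta,j$,
\begin{equation}\label{row}
\iint\one_{\Omega^c}\,w_j\,dP\,d\lambda_\beta(Z_*)\le\rho(\varepsilon,N):=C\varepsilon^{2-\kappa}+C_\varepsilon(1+N)^{-1/2}.
\end{equation}
For $N=0$ the set $\Omega$ is empty, so the integral without $\one_{\Omega^c}$ is at most $\rho(1,0)$. The Cauchy--Schwarz inequality, \eqref{row} and \eqref{swap} now give
\begin{equation}\label{small}
\begin{split}
\|Ru\|^2&\le\rho(\varepsilon,N)\int w_j\,u(Z_j)^2\,dA_{\alpha\beta}\\
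&=\rho(\varepsilon,N)\int w_j\,u(Z)^2\,dA^\dagger\le\rho(\varepsilon,N)\,\rho(1,0)\,\|u\|^2 .
\end{split}
\end{equation}
Taking $N=0$ and applying this to $|u|$ shows that the integral defining $Tu$ converges absolutely almost everywhere, and that $T$ is a well-defined bounded operator from $L^2(\lambda_\tau)$ to $L^2(\lambda_\alpha)$. Choosing first $\varepsilon$ small and then $N$ large makes $\|R\|$ as small as we like.

\medskip
\noindent\textbf{II. The operator $S$ is Hilbert--Schmidt.}
In this step constants may depend on $\varepsilon$ and $N$. On $\Omega$, all four states have energy less than $N$, by \eqref{energy}. Moreover $\mu\varepsilon^2/2\le E<N$ and $|g'|\le L:=\sqrt{2N/\mu}$. So, on $\Omega$, the bound \eqref{dP} becomes
\begin{equation}\label{loc}
w_j\,dP\le C|g'|^{1-\kappa}\,\Upsilon\,d\omega\,dI'dI_*',\qquad\text{with }\Upsilon\le C\varphi'\varphi_*' .
\end{equation}
We claim that for every $Z$
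\begin{equation}\label{point}
|Su(Z)|\le C\,\one_{\{H<N\}}\,\|u\| .
\end{equation}
Clearly $Su(Z)=0$ if $H\ge N$. Put $F=|u|\,\one_{\{H_\tau<N\}}$.

For $j=1$, \eqref{loc} and \eqref{scale} with $p=1-\kappa$ give $|Su(Z)|\le C\int F\,d\lambda_\beta\le C\|u\|$.

For $j=2,3$, write $Z_j=(\xi_j,I_j)$ and $g=rn$ with $r=|g|$. By \eqref{out},
\[
\xi_j=\xi-arn+b|g'|\omega ,
\]
where $b=a-1$ or $b=a$, so that $b\ne0$. Fix $Z$ and $I_*,I',I_*'$. Then $|g'|^2-r^2$ is constant. In particular, $|g'|$ does not depend on $n$ or $\omega$, and $r\,dr=|g'|\,d|g'|$. Using $d\xi_*=r^2dr\,dn$ and \eqref{two}, we obtain
\begin{align*}
\iint_{0<|g'|\le L}F(\xi_j,I_j)\,|g'|^{1-\kappa}\,d\omega\,d\xi_*
&\le C\int_{0<|g'|\le L}|g'|^{1-\kappa}\,\frac{r^2\,dr}{r|g'|}\int_{\R^3}\frac{F(y,I_j)}{|y-\xi|}\,dy\\
&\le C\int_0^L t^{1-\kappa}\,dt\int_{\R^3}\frac{F(y,I_j)}{|y-\xi|}\,dy .
\end{align*}
The integral in $t$ is finite because $\kappa<2$. Now integrate over $I_*,I',I_*'<N$ with the weight $\varphi_*\varphi'\varphi_*'$. The two variables other than $I_j$ contribute a constant, so \eqref{loc} and the Cauchy--Schwarz inequality give
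\[
|Su(Z)|\le C\int\frac{F(y,J)}{|y-\xi|}\,d\lambda_\tau(y,J)\le C\|u\|\bigg(\int_{H_\tau<N}\frac{d\lambda_\tau(y,J)}{|y-\xi|^2}\bigg)^{1/2}\le C\|u\| .
\]
The last step holds because the integral of $|y-\xi|^{-2}$ over a fixed ball in $\R^3$ is bounded in $\xi$. This proves \eqref{point}.

Let $(u_k)$ be an orthonormal basis of $L^2(\lambda_\tau)$. By \eqref{point}, the Riesz representation theorem and Bessel's inequality, $\sum_k|Su_k(Z)|^2\le C\one_{\{H<N\}}$ for every $Z$. Hence
\[
\sum_k\|Su_k\|^2\le C\,\lambda_\alpha(\{H<N\})<\infty,
\]
that is, $S$ is Hilbert--Schmidt.

\medskip
\noindent\textbf{III. Conclusion.}
Each $T_j^{\alpha\beta}$ is a norm limit of Hilbert--Schmidt operators, so $K$ is compact by \eqref{KT}. Applying \eqref{swap} to products $\Phi(Z,Y)=v(Z)u(Y)$ with $u,v\ge0$, and extending by linearity, shows that $(T_j^{\alpha\beta})^*=T_j^{\beta\alpha}$ for $j=1,2$ and $(T_3^{\alpha\beta})^*=T_3^{\alpha\beta}$. By \eqref{KT}, $K$ is self-adjoint.
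\end{proof}

\section{Bounds on the collision frequency}\label{S5}

Under the hypothesis of Theorem \ref{T1}, \eqref{dP} and \eqref{scale} give
\[
\int dP\le C(1+|g|^{-\kappa})\big(E^{1/2}+E^{(1-\kappa)/2}\big).
\]
If $\kappa>1$, then $E^{(1-\kappa)/2}\le C|g|^{1-\kappa}$. So the right side grows at most polynomially in $Z_*$, and its singularity at $g=0$ is no worse than $|g|^{-\kappa}+|g|^{1-2\kappa}$, which is locally integrable. Hence $\nu_\alpha$ is finite, as used in Corollary \ref{C1}.

\begin{proof}[Proof of Theorem \ref{T2}]
Since $E\ge\mu\Psi/2$, the upper bound in \eqref{hard} implies \eqref{hyp} with $\gamma=2-\eta$. So $K$ is compact by Theorem \ref{T1}. Next, \eqref{hard} and \eqref{scale} with $p=1$ give
\[
cE^{1/2}(1+E)^{-\eta/2}\le\int dP\le CE^{(1-\eta)/2}
\]
for some $c>0$. By \eqref{energy} we have $E\le(1+H)(1+H_*)$, so \eqref{nu} yields $\nu_\alpha\le C(1+H)^{(1-\eta)/2}$.

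For the lower bound, restrict the integral in \eqref{nu} to the set where $|\xi_*|\le2$, $|\xi_*-\xi|\ge1$ and $I_*\le1$. The integral of $M_\beta$ over this set has a positive lower bound independent of $\xi$. On the set, $H_*$ is bounded, $1+E\le CE$, and $1+H\le CE$ by \eqref{HE}. Hence $\nu_\alpha\ge c(1+H)^{(1-\eta)/2}$. Finally, $(1+H)^{1/2}$ is comparable to $1+|\xi|+\sqrt I$.
\end{proof}

\end{document}
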